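\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{slashed}
\usepackage{hyperref}
\def\hc{\text{h.c.}}
\def\TeV{\,\text{TeV}}
\def\GeV{\,\text{GeV}}
\def\tr{\text{tr}}

\begin{document}

\begin{center}
{\Large \bf Lepton-universal anomalies in $\boldsymbol{b \to s}$ transitions\\[2mm] and dark matter}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Data on $b \to s \ell^+ \ell^-$ now favor a lepton-universal shift in $C_9$ and a much smaller one in $C_{10}$. We ask whether this pattern can come from box diagrams in which dark matter links the quarks to the leptons. For the minimal models the answer is negative. We prove that a real scalar or Majorana candidate gives $|C_9^{\rm NP}| \le |C_{10}^{\rm NP}|$, for all masses and couplings. A complex scalar or Dirac candidate obeys the same $B_s$ mixing bound as a $Z^\prime$ boson, and its lepton-induced nuclear cross section exceeds the LZ limit. We then construct a model that avoids both obstructions. The dark fermions form a quark flavor triplet, and the two lepton chiralities couple to orthogonal dark flavors. A GIM cancellation suppresses the mixing of all neutral mesons but leaves $b \to s \ell^+ \ell^-$ intact. With Yukawa couplings no larger than $1.5$, the model reproduces the current best fit, $(C_9^{\rm NP},C_{10}^{\rm NP}) = (-0.87,0.24)$, and the relic density of a $120$ GeV dark matter particle. The one-loop correction to $\Delta M_s$ is about $0.03\%$.
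\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

The Standard Model (SM) has no candidate for the dark matter (DM) of the Universe. Its predictions also disagree with several measurements of rare $B$ decays. It is natural to ask whether one new sector can account for both facts.

Ref.~\cite{Vicente} sorted the attempts in this direction into two classes. In {\it portal models}, such as \cite{Sierra}, one mediator induces $b \to s$ transitions and produces the DM. In {\it loop models}, such as \cite{Kawamura}, the DM particle runs in a box diagram. The second class was later explored in depth \cite{Cline,Baek,Cerdeno,Cepedello}, and its minimal members were classified in \cite{Arcadi}. These models were designed for New Physics (NP) in muons only, typically with $C_9^{\rm NP} = -C_{10}^{\rm NP}$.

The data now call for something else: an effect common to electrons and muons, with a mostly vector lepton current. This is harder to obtain. The main proposals are $Z^\prime$ bosons and photon penguins with tau or charm loops, and $B_s$ mixing makes a full explanation difficult in all of them \cite{CrivellinKirk}. Lepton-universal boxes were mentioned as a possibility in \cite{Greljo}, but no such model was built there.

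Here we study loop models in this new situation. We first show that the minimal ones, in which a single DM particle links quarks and leptons, cannot give the observed pattern. This includes the Majorana singlet, one of the preferred options in \cite{Arcadi}. We then present a model that does give it. To our knowledge it is the first model with DM in the box that reaches the lepton-universal best fit. It also escapes the relation between $b \to s \ell^+\ell^-$, $B_s$ mixing and LEP data that limits $Z^\prime$ models.

The experimental input is collected in Sec.~\ref{sec:exp} and expressed in terms of effective operators in Sec.~\ref{sec:eft}. Sec.~\ref{sec:link} derives a general formula for the boxes. We apply it to a single dark particle in Sec.~\ref{sec:single} and to the new model in Sec.~\ref{sec:model}, and conclude in Sec.~\ref{sec:summary}.

\section{Experimental situation} \label{sec:exp}

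{\bf Rare $\boldsymbol{B}$ decays:} the ratios $R_K$ and $R_{K^\ast}$ now agree with the SM \cite{LHCbRK}, while the deviations in branching ratios and angular observables persist \cite{LHCbAng,CMSAng}. The lepton-universal fit of \cite{CrivellinKirk} finds
\begin{equation} \label{eq:fit}
C_9^{\rm NP} = -0.87 \, , \qquad C_{10}^{\rm NP} = 0.24 \, ,
\end{equation}
with a significance of $5.4\,\sigma$. Hadronic effects could mimic part or all of the shift in $C_9$ \cite{Ciuchini}. We will assume that it is due to NP.

\vspace*{0.2cm}

{\bf Other constraints:} $\Delta M_s$ agrees with the SM \cite{DiLuzio}, and we allow for a $10\%$ correction. LEP bounds the scale of four-lepton contact interactions at the level of $10$--$20$ TeV \cite{LEP}. The LZ limit on the spin-independent DM--nucleon cross section is below $10^{-46}\,\text{cm}^2$ for masses between $10$ GeV and $2.4$ TeV, and its spin-dependent limits lie above $10^{-43}\,\text{cm}^2$ \cite{LZ}.

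\section{Model independent interpretation} \label{sec:eft}

We write the NP part of the effective Lagrangian as
\begin{align}
\mathcal L = \; & \Big[ \sum_{X=L,R} c_X \, (\bar s \gamma_\mu P_L b)(\bar \ell \gamma^\mu P_X \ell) - \sum_{i<j} C_{ij} \, (\bar q_i \gamma_\mu P_L q_j)^2 + \hc \Big] \nonumber \\
& - \sum_{X=L,R} \eta_X \, (\bar e \gamma_\mu P_X e)(\bar \mu \gamma^\mu P_X \mu) + \dots \, ,
\end{align}
where $q_i$ and $q_j$ have equal charge. With the normalization of \cite{Vicente}, $\Lambda_v = 4.94$ TeV and $V_{tb}V_{ts}^\ast = -0.041$, one has
\begin{equation} \label{eq:dict}
c_{L,R} = - c_0 \left( C_9^{\rm NP} \mp C_{10}^{\rm NP} \right) \, , \qquad c_0 = \frac{|V_{tb}V_{ts}^\ast|}{2 \Lambda_v^2} = 8.4 \times 10^{-4} \TeV^{-2} \, .
\end{equation}
Eq.~\eqref{eq:fit} then requires $c_L = 9.3 \times 10^{-4} \TeV^{-2}$ and $c_R = 5.3 \times 10^{-4} \TeV^{-2}$. Two features will be important.

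\begin{itemize}
\item {\bf The sign.} Since $\text{Re}(c_L c_R^\ast) = c_0^2 \, (|C_9^{\rm NP}|^2 - |C_{10}^{\rm NP}|^2)$, an effect mainly in $C_9$ needs $c_L$ and $c_R$ of the same sign.
\item {\bf The size.} A $Z^\prime$ boson with universal lepton couplings gives $c_X = -\Delta_{sb}\Delta_X/m_{Z^\prime}^2$, $C_{sb} = \Delta_{sb}^2/(2m_{Z^\prime}^2)$ and $\eta_X = \Delta_X^2/m_{Z^\prime}^2$. Hence
\begin{equation} \label{eq:Zp}
|c_X|^2 = 2 \, |C_{sb}| \, \eta_X \, ,
\end{equation}
which is the origin of the tension between such models, $B_s$ mixing and LEP \cite{Altmannshofer,Greljo}.
\end{itemize}
The SM value of $C_{sb}$ is $8.6 \times 10^{-5} \TeV^{-2}$, so we impose $|C_{sb}| \le 10^{-5} \TeV^{-2}$. For $D$ mixing we take $|C_{uc}| \lesssim 2 \times 10^{-7} \TeV^{-2}$, somewhat stronger than the limit on the real part in \cite{Isidori}.

\section{Linking the $\boldsymbol{b \to s}$ anomalies to dark matter} \label{sec:link}

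Consider a sector that is odd under a $\mathbb Z_2$ symmetry. It contains colorless {\it dark states} with zero hypercharge, one of which is the DM, and {\it partners} of the SM fermions. We write the dark states as real scalars $S_a$ or as two-component Majorana fermions $N_a$, with masses $m_a \ge 0$. A complex scalar or a Dirac fermion counts as two states. The partners, with masses $M_r$, are Dirac fermions $\Psi_r$ in the first case and complex scalars $\Phi_r$ in the second:
\begin{equation} \label{eq:yuk}
\mathcal L_Y = \lambda^f_{ar} \, S_a \overline \Psi_r f + \hc \qquad \text{or} \qquad \mathcal L_Y = \lambda^f_{ar} \, \Phi_r^\dagger N_a f + \hc
\end{equation}
Here $f$ runs over the components of the left-handed fields $q_i$, $\ell_\alpha$ and $e^c_\alpha$, and $a$, $r$ include gauge indices. As in \cite{Kawamura,Arcadi}, we neglect the couplings of the new fields to the Higgs doublet.

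General box formulas, with separate expressions for the crossed diagrams, can be found in \cite{Gripaios,Arnan16,Arnan19}. We need them in a form that makes the signs visible. Define
\begin{equation}
A^{f^\prime f}_{ab}(t) = \sum_r \frac{\lambda^{f^\prime \ast}_{ar} \, \lambda^f_{br}}{t + M_r^2} \, , \qquad \mathcal J^\mu_{ab} = \sum_{f^\prime,f} A^{f^\prime f}_{ab} \; \bar f^\prime \bar\sigma^\mu f \, .
\end{equation}
Then the sum of all one-loop boxes is
\begin{equation} \label{eq:master}
\mathcal L_{\rm box} = - \frac{1}{128\pi^2} \sum_{a,b} \int_0^\infty t \, dt \; \frac{t \, \mathcal J_{ab} \cdot \mathcal J_{ba} - \kappa_{ab} \, \mathcal J_{ab} \cdot \mathcal J_{ab}}{(t+m_a^2)(t+m_b^2)} \, ,
\end{equation}
with $\kappa_{ab} = t$ for scalars and $\kappa_{ab} = 2 m_a m_b$ for fermions.

To derive this, take the SM fields to be constant and integrate out the partners. No two partners have opposite hypercharges, so each partner line joins a field $f$ to a field $\bar f^\prime$. What remains is quadratic in the dark fields, with momentum $k$ and $t = -k^2$. After the angular average and the Wick rotation, $k^\mu k^\nu \to -t \, g^{\mu\nu}/4$ and $\int d^4k/(2\pi)^4 \to i \int t\,dt/(16\pi^2)$.

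For scalars the quadratic form is $\frac12 S \, [k^2 - m^2 + k \cdot W] \, S$, with $W = \mathcal J - \mathcal J^T$. The second-order term of $-\frac12 \text{Tr} \ln$ is
\begin{equation}
i \mathcal L_{\rm box} = \frac14 \sum_{a,b} \int \frac{d^4k}{(2\pi)^4} \frac{(k \cdot W_{ab})(k \cdot W_{ba})}{(k^2-m_a^2)(k^2-m_b^2)} \, .
\end{equation}
Under the sum, the numerator becomes $-\frac t2 (\mathcal J_{ab} \cdot \mathcal J_{ba} - \mathcal J_{ab} \cdot \mathcal J_{ab})$, which gives Eq.~\eqref{eq:master}.

For fermions, a Fierz transformation gives the interaction $\frac12 \mathcal J^\mu_{ab} \bar N_a \bar\sigma_\mu N_b$. In four-component notation the quadratic form is $\frac12 \overline N [\slashed k - m + \Gamma] N$, with $\Gamma = \frac12 (\slashed{\mathcal J} P_L - \slashed{\mathcal J}^T P_R)$. The second-order term of $+\frac12 \text{Tr} \ln$ is
\begin{equation}
i \mathcal L_{\rm box} = - \frac14 \sum_{a,b} \int \frac{d^4k}{(2\pi)^4} \frac{\tr \left[ (\slashed k + m_a) \Gamma_{ab} (\slashed k + m_b) \Gamma_{ba} \right]}{(k^2-m_a^2)(k^2-m_b^2)} \, .
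\end{equation}
The trace becomes $\frac12 (t \, \mathcal J_{ab} \cdot \mathcal J_{ba} - 2 m_a m_b \, \mathcal J_{ab} \cdot \mathcal J_{ab})$, and Eq.~\eqref{eq:master} follows again.

The coefficient of $(\bar s \bar\sigma_\mu b)(\bar f \bar\sigma^\mu f)$, for a lepton field $f$, is therefore
\begin{equation} \label{eq:cf}
c_f = - \frac{1}{64\pi^2} \sum_{a,b} \int_0^\infty t \, dt \; \frac{t \, A^{sb}_{ab} A^{ff}_{ba} - \kappa_{ab} \, A^{sb}_{ab} A^{ff}_{ab}}{(t+m_a^2)(t+m_b^2)} \, .
\end{equation}
Since $\bar e^c \bar\sigma^\mu e^c = - \bar e \gamma^\mu P_R e$, we have
\begin{equation} \label{eq:flip}
c_L = c_\ell \, , \qquad c_R = - c_{e^c} \, .
\end{equation}

Two integrals will appear,
\begin{equation}
\left\{ K_m , \widetilde K_m \right\}(M,M^\prime) = \int_0^\infty \frac{\left\{ t^2 , \, 2 m^2 t \right\} dt}{(t+m^2)^2 (t+M^2)(t+M^{\prime 2})} \, .
\end{equation}
The first is the familiar loop function,
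\begin{equation} \label{eq:K}
K_m(M,M^\prime) = \frac{F(m^2/M^2) - F(m^2/M^{\prime 2})}{M^2 - M^{\prime 2}} \, , \qquad F(x) = \frac{1}{x-1} - \frac{\ln x}{(x-1)^2} \, .
\end{equation}
For a complex scalar, Eq.~\eqref{eq:cf} reproduces the result quoted in \cite{Vicente}, up to an overall sign that can be absorbed in the quark couplings.

If the dark state is not heavier than the partners, then
\begin{equation} \label{eq:lemma}
0 \le \widetilde K_m(M,M^\prime) \le K_m(M,M^\prime) \, .
\end{equation}
Indeed, $h(t) = (t+m^2)^2/[(t+M^2)(t+M^{\prime 2})]$ is bounded and non-decreasing for $M, M^\prime \ge m$. Moreover, $t(t-2m^2)/(t+m^2)^4$ is minus the derivative of $t^2/(t+m^2)^3$. Integrating by parts,
\begin{equation}
K_m - \widetilde K_m = \int_0^\infty \frac{t^2}{(t+m^2)^3} \, h^\prime(t) \, dt \ge 0 \, .
\end{equation}

\section{Loop models with a single dark particle} \label{sec:single}

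We first consider the models of \cite{Kawamura,Cerdeno} and their relatives, extended with partners for electrons and for right-handed leptons. There is one dark particle, or one $SU(2)_L$ multiplet, and its mass $m$ does not exceed the partner masses. As in those works there is one quark partner, with mass $M_Q$. We write $g = \lambda^{s\ast} \lambda^b$ for the product of its couplings.

\vspace*{0.2cm}

{\bf Result 1 (self-conjugate DM).} {\it Let the dark states form one irreducible real $SU(2)_L$ multiplet, and allow any number of lepton partners. In the Majorana case, let the partners of $\ell$ and $q$ be in the same $SU(2)_L$ representation, which is automatic for singlet DM. Then, for every lepton flavor and all masses and couplings, the boxes satisfy}
\begin{equation}
|C_9^{\rm NP}| \le |C_{10}^{\rm NP}| \, .
\end{equation}

{\it Proof.} The field $e^c$ is a weak singlet, so $A^{e^c e^c}_{ab} = a_R(t) \, \delta_{ab}$. Here $a_R(t)$ is a sum of terms $|\lambda_r|^2/(t+M_r^2)$. For scalars, the two terms in Eq.~\eqref{eq:cf} cancel because this matrix is symmetric. Hence $c_R = 0$ and $C_9^{\rm NP} = -C_{10}^{\rm NP}$.

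For fermions, note that $d_L$, $s_L$, $b_L$ and the charged leptons all have $T_3 = -1/2$. They therefore couple with the same Clebsch--Gordan coefficients, and
\begin{equation}
A^{sb} = \frac{g \, P}{t+M_Q^2} \, , \qquad A^{\ell\ell} = a_L(t) \, P \, ,
\end{equation}
with $P$ Hermitian and positive semidefinite, and $a_L$ of the same form as $a_R$. By Eqs.~\eqref{eq:cf} and \eqref{eq:flip}, a partner of $\ell$ and a partner of $e^c$ contribute, respectively,
\begin{align}
\delta c_L &= - \frac{g \, |\lambda_r|^2}{64\pi^2} \left[ K_m \, \tr P^2 - \widetilde K_m \, \tr (P P^T) \right] \, , \\
\delta c_R &= + \frac{g \, |\lambda_r|^2}{64\pi^2} \left[ K_m - \widetilde K_m \right] \tr P \, ,
\end{align}
with the integrals evaluated at $(M_Q,M_r)$. We have $\tr(PP^T) = \sum_{a,b} \text{Re}\,(P_{ab}^2) \le \tr P^2$, so both brackets are non-negative by Eq.~\eqref{eq:lemma}. Summing over partners, $c_L c_R^\ast \le 0$, which is the claim. $\square$

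\vspace*{0.2cm}

In physical terms, a Majorana singlet has only an axial current, and it passes this property on to the leptons. The photon penguin does not help. For singlet DM it adds at most $0.05 \, |g| \, (1\TeV/M_Q)^2$ to $|C_9^{\rm NP}|$ \cite{Arnan16,Arnan19}. Result 1 extends the observation in \cite{Arnan16} that crossed boxes cancel the direct ones for a real scalar singlet, and for a Majorana singlet degenerate with its partners.

\vspace*{0.2cm}

{\bf Result 2 (complex DM).} {\it Let the DM be a complex scalar or Dirac singlet with a conserved dark number. Let each lepton flavor have one partner per chirality, with universal masses $M_{L,R}$ and couplings $\lambda_{L,R}$. Then}
\begin{equation} \label{eq:CS}
|c_X|^2 \le 2 \, |C_{sb}| \, \eta_X \, , \qquad \eta_X \le \frac{|\lambda_X|^4}{64\pi^2 M_X^2} \, ,
\end{equation}
{\it and the first inequality can be saturated. If $|C_9^{\rm NP}| > |C_{10}^{\rm NP}|$, the two lepton partners contribute with the same sign to the coupling between the DM number current and $\bar\ell \gamma^\mu \ell$.}

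\vspace*{0.2cm}

{\it Proof.} In the real basis, each SM field $f$ couples along one of the vectors $(1, \pm i)/\sqrt2$. Call this sign $s_f$, and choose $s_q = +$. If $s_f = +$, only the first term of Eq.~\eqref{eq:cf} survives. If $s_f = -$, only the second does. Thus
\begin{equation} \label{eq:orient}
c_f = - s_f \, \frac{g \, |\lambda_f|^2}{64\pi^2} \, k_f \, , \qquad 0 \le k_f \le K_m(M_Q,M_f) \, .
\end{equation}
Here $k_f = \widetilde K_m$ for a Dirac fermion with $s_f = -$, and $k_f = K_m$ otherwise. In the same way, Eq.~\eqref{eq:master} gives
\begin{equation}
C_{sb} = \frac{g^2}{128\pi^2} K_m(M_Q,M_Q) \, , \qquad \eta_X = \frac{|\lambda_X|^4}{64\pi^2} K_m(M_X,M_X) \, .
\end{equation}
The Cauchy--Schwarz inequality $K_m(M,M^\prime)^2 \le K_m(M,M) K_m(M^\prime,M^\prime)$ gives the first bound, with equality for $M_X = M_Q$ and $s_f = +$. The second follows from $K_m(M,M) \le 1/M^2$.

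Finally, Eqs.~\eqref{eq:flip} and \eqref{eq:orient} show that $c_L c_R^\ast > 0$ requires $s_\ell = -s_{e^c}$. Partner exchange couples the DM number current to $s_f \, \bar f \bar\sigma^\mu f$ with a positive weight, up to a common sign. The couplings to $\bar\ell \gamma^\mu P_L \ell$ and $\bar\ell \gamma^\mu P_R \ell$ therefore have the same sign. $\square$

\vspace*{0.2cm}

Comparing with Eq.~\eqref{eq:Zp}, such a loop model can never do better than a $Z^\prime$ boson. At the best-fit point, Eq.~\eqref{eq:CS} requires
\begin{equation} \label{eq:large}
\frac{|\lambda_L|^2}{M_L} \ge \frac{8\pi c_L}{\sqrt{2|C_{sb}|}} \ge 5.2 \TeV^{-1} \, , \qquad \frac{|\lambda_R|^2}{M_R} \ge 2.9 \TeV^{-1} \, .
\end{equation}
For $|\lambda_X|^2 \le 4\pi$ this implies $m \le M_L \le 2.4$ TeV, $M_R \le 4.3$ TeV, and $\sum_X |\lambda_X|^2/M_X^2 \ge 2.8 \TeV^{-2}$.

These couplings have a direct consequence for {\bf Dark Matter} searches, which we estimate at leading logarithm. Partner exchange couples the DM number current to $\bar\ell\gamma^\mu\ell$ with strength $G = \frac14 \sum_X |\lambda_X|^2/M_X^2$ for a scalar, and half of this for a Dirac fermion. (Keeping $m$ replaces $M_X^2$ by $M_X^2 - m^2$ and increases $G$.) By Result 2 the two terms cannot cancel. Closing the lepton loop on a photon \cite{Bai} gives a coupling to protons and a cross section per nucleon
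\begin{equation}
G_p \simeq \frac{\alpha}{3\pi} \, G \sum_{\ell = e,\mu} \ln \frac{M^2}{(0.1\GeV)^2} \, , \qquad \sigma_{\rm SI} = \frac{Z^2}{A^2} \, \frac{\mu_N^2 G_p^2}{\pi} \, .
\end{equation}
Here $0.1$ GeV stands for the muon mass or the momentum transfer, and $\mu_N$ is the DM--nucleon reduced mass. The smallest $G_p$ compatible with Eq.~\eqref{eq:large} occurs at the largest masses, where each logarithm is about $20$. For xenon and $m \ge 10$ GeV we find
\begin{equation}
\sigma_{\rm SI} \gtrsim 7 \times 10^{-45} \, \text{cm}^2 \;\; \text{(scalar)} \, , \qquad \sigma_{\rm SI} \gtrsim 1.7 \times 10^{-45} \, \text{cm}^2 \;\; \text{(Dirac)} \, .
\end{equation}
Both exceed the LZ limit by more than an order of magnitude. Ref.~\cite{Arcadi} met the same difficulty in muon-specific thermal models. Here it follows from the flavor data and does not depend on how the DM was produced. It can be avoided by a cancellation against quark-induced amplitudes, or by splitting the two real components of the DM. Neither option changes Eq.~\eqref{eq:CS}.

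\section{A loop model with three dark flavors} \label{sec:model}

The previous Section suggests what is needed. The two lepton chiralities should couple to different dark states, so that the sign of $c_R$ is free. In addition, $B_s$ mixing should not be the square of the $b \to s$ coupling.

Some of the required ingredients are known. A dark triplet coupled to the quark doublets was studied in \cite{BlankeDasKast}, following \cite{Agrawal}. Ref.~\cite{Darme} noticed, in a model with a light dark gauge boson, that two dark fermions with opposite couplings can cancel in $B_s$ mixing. A similar cancellation among degenerate horizontal gauge bosons was used in \cite{Guadagnoli}. The new step is to let the leptons select two orthogonal directions in the triplet. This generates the $b \to s$ transition and, at the same time, makes the lepton current vector-like.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
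\begin{tabular}{ccccc}
\hline\hline
Field & Spin & Copies & $SU(3)_c \times SU(2)_L \times U(1)_Y$ & $U(1)_D$ \\
\hline
$\chi_a$, $\chi^c_a$ & $\frac12$ & 3 & $({\bf 1},{\bf 1},0)$ & $1$, $-1$ \\
$\widetilde Q$ & $0$ & 1 & $({\bf 3},{\bf 2},\frac16)$ & $1$ \\
$\widetilde L_\alpha$ & $0$ & 3 & $({\bf 1},{\bf 2},-\frac12)$ & $1$ \\
$\widetilde E_\alpha$ & $0$ & 3 & $({\bf 1},{\bf 1},1)$ & $1$ \\
\hline\hline
\end{tabular}
\caption{New fields in the model. The global $U(1)_D$ is softly broken to $\mathbb Z_2$.}
\label{tab:fields}
\end{table}

The new fields are listed in Table~\ref{tab:fields}. The scalars have masses $M_Q$, $M_L$ and $M_E$, and the remaining terms are
\begin{equation} \label{eq:model}
\mathcal L = \lambda_Q \, U_{ai} \, \widetilde Q^\dagger \chi_a q_i + \lambda_L \, \widetilde L_\alpha^\dagger \chi_1 \ell_\alpha + \lambda_E \, \widetilde E_\alpha^\dagger \chi_2 e^c_\alpha - m_a \, \chi_a \chi^c_a + \hc \, ,
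\end{equation}
with real $\lambda_{Q,L,E}$, a unitary matrix $U$, and $m_1 \le m_3 \le m_2$. The first term is invariant under a $U(3)$ symmetry acting on $q$ and $\chi$, so by itself it violates no quark flavor. The lepton terms are invariant under $U(3)_\ell \times U(3)_e$, acting on the leptons and their partners. This enforces $R_K$ and $R_{K^\ast}$ close to their SM values and forbids $\mu \to e\gamma$. In the down-quark mass basis $(d,s,b)$ we choose
\begin{equation} \label{eq:U}
U = \frac{1}{\sqrt2} \begin{pmatrix} 0 & 1 & -1 \\ 0 & 1 & 1 \\ \sqrt2 & 0 & 0 \end{pmatrix} \, .
\end{equation}
The zeros in the first column play the role of the usual assumption $\lambda^d = 0$. We also add a small Majorana mass, $-\frac{\delta}{4} (\chi_1 \chi_1 + \chi_1^c \chi_1^c) + \hc$, with $\delta = 0.1$ GeV. Its effect on the boxes is negligible and we drop it there.

We begin with the {\bf $\boldsymbol{b \to s}$ anomalies} and meson mixing.

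\vspace*{0.2cm}

{\bf Result 3.} {\it For any unitary $U$, the boxes of Eq.~\eqref{eq:model} give, for all three lepton flavors,}
\begin{equation} \label{eq:cLR}
c_L = - \frac{\lambda_Q^2 \lambda_L^2}{64\pi^2} \, U_{1s}^\ast U_{1b} \, K_{m_1}(M_Q,M_L) \, , \qquad
c_R = \frac{\lambda_Q^2 \lambda_E^2}{64\pi^2} \, U_{2s}^\ast U_{2b} \, K_{m_2}(M_Q,M_E) \, .
\end{equation}
{\it The coefficients for $K$, $D$, $B_d$ and $B_s$ mixing all satisfy}
\begin{equation} \label{eq:GIM}
|C_{ij}| \le \frac{\lambda_Q^4}{1536\pi^2} \, \frac{(m_2^2 - m_1^2)^2}{m_1 m_2 \, M_Q^4} \, .
\end{equation}
{\it In particular, they vanish for degenerate dark masses, while $c_L$ and $c_R$ do not.}

\vspace*{0.2cm}

{\it Proof.} No SM field couples to $\chi^c$, so all fields have $s_f = +$ and the $\kappa$ term drops out. The indices $a,b$ can then be taken to label the three Dirac fermions, with
\begin{equation}
A^{ij}_{ab} = \frac{\lambda_Q^2 \, U_{ai}^\ast U_{bj}}{t+M_Q^2} \, , \qquad A^{\ell\ell}_{ab} = \frac{\lambda_L^2 \, \delta_{a1}\delta_{b1}}{t+M_L^2} \, , \qquad A^{e^ce^c}_{ab} = \frac{\lambda_E^2 \, \delta_{a2}\delta_{b2}}{t+M_E^2} \, .
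\end{equation}
Eqs.~\eqref{eq:cf} and \eqref{eq:flip} give Eq.~\eqref{eq:cLR}. For meson mixing, the double sum in Eq.~\eqref{eq:master} factorizes:
\begin{equation} \label{eq:Cij}
C_{ij} = \frac{\lambda_Q^4}{128\pi^2} \int_0^\infty \frac{t^2 \, dt}{(t+M_Q^2)^2} \Big( \sum_a U_{ai}^\ast U_{aj} \, D_a \Big)^2 \, , \qquad D_a = \frac{1}{t+m_a^2} \, .
\end{equation}
For up-type quarks, $U$ is replaced by the unitary matrix $UV^\dagger$. Since $\sum_a U_{ai}^\ast U_{aj} = 0$ for $i \ne j$, we may subtract $(D_1+D_2)/2$ from each $D_a$. Using $\sum_a |U_{ai}U_{aj}| \le 1$,
\begin{equation}
\Big| \sum_a U_{ai}^\ast U_{aj} D_a \Big| \le \frac{D_1 - D_2}{2} \le \frac{m_2^2 - m_1^2}{2 \, (t + m_1 m_2)^2} \, .
\end{equation}
Eq.~\eqref{eq:GIM} follows from $t + M_Q^2 \ge M_Q^2$ and $\int_0^\infty t^2 \, dt/(t+m_1m_2)^4 = 1/(3m_1m_2)$. $\square$

\vspace*{0.2cm}

This is the GIM mechanism \cite{GIM} in the dark sector. Meson mixing and the penguins sum over all dark flavors, and cancel. The semileptonic box does not cancel, because each lepton picks one flavor. Unitarity also fixes the relative sign. If $U_{3s}^\ast U_{3b} = 0$, then $U_{2s}^\ast U_{2b} = -U_{1s}^\ast U_{1b}$, and this compensates the minus sign in Eq.~\eqref{eq:flip}. Hence $c_L c_R^\ast > 0$, and $|C_9^{\rm NP}| > |C_{10}^{\rm NP}|$ for all non-zero couplings. This is the reverse of Result 1.

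Three flavors are also the minimum for an exact cancellation of this kind. Take $n$ degenerate Dirac fermions, with an arbitrary $n \times 3$ matrix $\lambda \ne 0$ in place of $\lambda_Q U$. Then $C_{ij} \propto (\lambda^\dagger\lambda)_{ij}^2$. The absence of $K$, $B_d$ and $B_s$ mixing requires $\lambda^\dagger\lambda = \text{diag}(h_d,h_s,h_b)$. The absence of $D$ mixing then requires
\begin{equation}
V_{us}V_{cs}^\ast \, (h_s - h_d) + V_{ub}V_{cb}^\ast \, (h_b - h_d) = 0 \, .
\end{equation}
The ratio of the two CKM factors is not real, so $h_d = h_s = h_b$. Therefore $\lambda$ has rank three and $n \ge 3$.

As a benchmark we take Eq.~\eqref{eq:U} and
\begin{equation} \label{eq:bench}
\begin{gathered}
M_Q = 3\TeV \, , \quad M_L = M_E = 1\TeV \, , \quad m_1 = 120\GeV \, , \quad m_2 = m_3 = 160\GeV \, , \\
\lambda_Q^2 = 2.25 \, , \qquad \lambda_L^2 = 2 \, , \qquad \lambda_E^2 = 1.15 \, .
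\end{gathered}
\end{equation}
Eq.~\eqref{eq:K} gives $K_{m_1} = 0.263 \TeV^{-2}$ and $K_{m_2} = 0.257 \TeV^{-2}$. Then $c_L = 9.38 \times 10^{-4} \TeV^{-2}$ and $c_R = 5.27 \times 10^{-4} \TeV^{-2}$, or
\begin{equation}
C_9^{\rm NP} = -0.87 \, , \qquad C_{10}^{\rm NP} = 0.24 \, .
\end{equation}
The bound in Eq.~\eqref{eq:GIM} is $2.7 \times 10^{-8} \TeV^{-2}$, a $0.03\%$ effect in $\Delta M_s$. For $m_2 = m_3$ it is further multiplied by $4|U_{1i}U_{1j}|^2$, which is zero for $K$ and $B_d$ and $0.04$ for $D$. The four-lepton coefficient is $\eta_L \le \lambda_L^4/(64\pi^2M_L^2) < 6.4 \times 10^{-3} \TeV^{-2}$, corresponding to a scale $(4\pi/\eta_L)^{1/2} > 44$ TeV. At one loop, therefore,
\begin{equation}
\frac{|c_L|^2}{2 \, |C_{sb}| \, \eta_L} > 2500 \, .
\end{equation}
This ratio cannot exceed $1$ for a $Z^\prime$ boson or for the models of Result 2.

The cancellation is not exact at higher orders, because the lepton couplings renormalize $\chi_1$ and $\chi_2$ differently. Suppose that the $U(3)$ symmetry of the quark couplings holds at a scale $\Lambda$, and let $L = \ln(\Lambda/M_Q)$. At $M_Q$, the squared coupling of $\chi_a$ is then multiplied by $1 + \epsilon_a$, with
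\begin{equation}
(\epsilon_1,\epsilon_2,\epsilon_3) = - \frac{L}{16\pi^2} \, (6\lambda_L^2, \, 3\lambda_E^2, \, 0) \, , \qquad \delta C_{ij} \simeq \frac{\lambda_Q^4}{128\pi^2M_Q^2} \Big( \sum_a U_{ai}^\ast U_{aj} \, \epsilon_a \Big)^2 \, .
\end{equation}
This gives $\delta C_{sb} \simeq 3 \times 10^{-7} L^2 \TeV^{-2}$ and $|\delta C_{uc}| \simeq 5 \times 10^{-8} L^2 \TeV^{-2}$. These terms dominate over the one-loop ones, and non-logarithmic corrections should be comparable to them at $L \sim 1$. They respect the limits for $L \lesssim 2$. Equivalently, the three squared quark couplings must agree to about $10\%$. A second requirement comes from $K \to \pi\nu\bar\nu$. Its new coefficient is $\sqrt2 \, |U_{1d}| \, c_L$, compared with about $10^{-4} \TeV^{-2}$ in the SM, so we need $|U_{1d}| \lesssim 0.02$.

We now turn to the {\bf Dark Matter} phenomenology. The heavier flavors decay promptly to $\chi_1$ and a quark pair, and their abundance at freeze-out is below $1\%$ of that of $\chi_1$. The splitting $\delta$ is much smaller than the freeze-out temperature, so $\chi_1$ annihilates as a Dirac fermion. The exchange of $\widetilde L$ gives three charged lepton and three neutrino channels, each with the $s$-wave cross section of \cite{Bai}:
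\begin{equation} \label{eq:sv}
\langle \sigma v \rangle \simeq \frac{6 \, \lambda_L^4 \, m_1^2}{32\pi \, (M_L^2 + m_1^2)^2} = 3.9 \times 10^{-26} \, \text{cm}^3/\text{s} \, .
\end{equation}
Quark channels add less than $2\%$. A Dirac fermion with $\langle \sigma v \rangle = 4.4 \times 10^{-26} \, \text{cm}^3/\text{s}$ has $\Omega h^2 \simeq 0.11$ \cite{Steigman}. We thus obtain $\Omega h^2 \simeq 0.12$, the observed value \cite{Planck}, with an accuracy of about $10\%$. Eliminating $\lambda_L$ between Eqs.~\eqref{eq:cLR} and \eqref{eq:sv} relates the DM mass to the anomaly,
\begin{equation}
\frac{m_1}{M_L^2 + m_1^2} \simeq 0.24 \TeV^{-1} \times \frac{\lambda_Q^2 \, K_{m_1}(M_Q,M_L)}{128\pi^2 \, c_L} \, .
\end{equation}

After freeze-out the splitting becomes important, as in other pseudo-Dirac models \cite{Smith,Baek}. The heavier Majorana component decays to the lighter one and a lepton pair. The rate per light lepton is $\lambda_L^4\delta^5/(1920\pi^3M_L^4)$, so the lifetime is below $10^{-3}$ s. The DM today is a Majorana fermion, and its annihilation is suppressed by the velocity or by the lepton masses. Its vector current only connects it to the heavier component, which cannot be excited in a detector.

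Elastic scattering proceeds through the axial current, and we estimate it as follows. Exchange of $\widetilde Q$ gives the axial coupling $\lambda_Q^2 |U_{1q}|^2/(16M_Q^2)$ to a quark $q$, with $|U_{1d}|^2 = 0$, $|U_{1u}|^2 = 0.025$ and $|U_{1s}|^2 = 0.5$. Weighted with the nucleon spin fractions, this is at most about $7 \times 10^{-10} \GeV^{-2}$. The top loop with $Z$ exchange \cite{DEramo} adds
\begin{equation}
\frac{\lambda_Q^2 |U_{1t}|^2}{8M_Q^2} \, \frac{3 \, y_t^2 \, g_A}{16\pi^2} \ln \frac{M_Q}{m_t} \simeq 10^{-9} \GeV^{-2} \, .
\end{equation}
The total nucleon coupling is $a_N \lesssim 2 \times 10^{-9} \GeV^{-2}$. Hence $\sigma_{\rm SD} = 12\mu_N^2a_N^2/\pi \lesssim 5 \times 10^{-45} \, \text{cm}^2$, well below the LZ limit. The lepton loop now generates only an anapole moment, with $G_p \simeq 5 \times 10^{-9} \GeV^{-2}$. Its coherent cross section carries a factor $v^2 \sim 10^{-6}$ and is below $10^{-50} \, \text{cm}^2$.

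The model can be tested on several other fronts. By $SU(2)_L$ invariance, $c_L$ also enters $b \to s\nu\bar\nu$ for all three neutrinos. With the SM coefficient $C_L = -6.35$ \cite{Buras},
\begin{equation}
\frac{\text{BR}(B \to K^{(\ast)}\nu\bar\nu)}{\text{BR}(B \to K^{(\ast)}\nu\bar\nu)_{\rm SM}} = \left( 1 + \frac{C_{10}^{\rm NP} - C_9^{\rm NP}}{12.7} \right)^2 = 1.18 \, .
\end{equation}
At the LHC, $\widetilde L$ and $\widetilde E$ behave as sleptons, for which the Run 2 limit is about $700$ GeV \cite{ATLASsl}. The colored scalar is far above the Run 2 squark limits, which stay below $2$ TeV \cite{ATLASsq}. Its production is enhanced by $\chi$ exchange \cite{BlankeLHC}, and we have not recast these searches. The flavor result is not very sensitive to this mass: $M_Q = 4$ TeV gives the same $c_L$ for $\lambda_Q = 1.82$.

\section{Summary and discussion} \label{sec:summary}

We have reconsidered the link between the $b \to s$ anomalies and dark matter for a lepton-universal effect. When one dark particle connects quarks and leptons, a self-conjugate candidate gives the wrong chiral structure. A complex candidate can give the right one, but it inherits the $B_s$ mixing bound of a $Z^\prime$ boson and, barring a cancellation or a mass splitting, it is excluded by direct detection. These statements assume one quark partner. They do not cover several quark partners with opposite couplings, dark multiplets with hypercharge, or models like \cite{Cline}, where the DM couples only to leptons.

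A flavor triplet of dark fermions removes both obstructions. The unitarity relation that cancels meson mixing also makes the lepton current mostly vector. The best fit and the relic density are then reproduced with $\lambda_L^2 = 2$, whereas any model of Result 2 with the same lepton partner mass needs $\lambda_L^2 \ge 5.2$.

Results 1--3 are exact statements about the one-loop boxes. The relic density, the scattering rates and the higher-order corrections are leading-order analytic estimates. The form of $U$ and of the lepton couplings is assumed, and explaining it is a task for a theory of flavor. If the anomalies are confirmed, the benchmark points to an $18\%$ increase in $B \to K^{(\ast)}\nu\bar\nu$, an almost unchanged $\Delta M_s$, and slepton-like states near $1$ TeV that decay to dark matter at the weak scale.

\end{document}
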